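\documentclass[reprint,amsmath,amssymb,aps,pra,notitlepage]{revtex4-2}
\usepackage{hyperref}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Band-Edge Localization Threshold of Two-Dimensional Berry Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random superposition of $N$ plane waves of equal wavelength, known as a Berry crystal, has been predicted to keep its low-energy states extended until the potential strength reaches $\beta_c\propto N^{-1/2}$. Here we determine the threshold at the bottom of the spectrum rigorously and in infinite volume, and find instead $\beta_c=N^{-3/2+o(1)}$. The size of the ground state is monotone in the potential strength, so localization sets in at a single point for each set of wave directions. Above that point, the phase-aligned crystal has an exponentially decaying ground state, and the lowest eigenstate of a large sample has fractal dimension $D_2=0$ for every choice of phases. Below $N^{-3/2-o(1)}$, the ground state is a weakly modulated constant with $D_2=2$. The threshold is set by the few closest pairs of wavevectors, and it lies a factor of at least order $N$ below the Bethe-lattice estimate.
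\end{abstract}

\maketitle

\paragraph*{Introduction.---}
Interference can halt a wave in a disordered medium~\cite{Anderson}, and whether it does so depends on how the medium is correlated. Potentials made of finitely many plane waves are the simplest setting in which to study this dependence. In one dimension they display a transition at finite strength~\cite{AA}, and their localized phase is rigorously established in the continuum~\cite{FSW,BKV}. In two dimensions, the ground state of an optical quasicrystal localizes at a critical depth that has been measured~\cite{Sbroscia} and computed~\cite{Szabo,Gautier,Zhu}. In photonic lattices this depth falls as the order of the rotational symmetry grows~\cite{Wang}.

The mathematical picture in two dimensions is less complete. Kozlov constructed positive quasiperiodic ground states at weak coupling for Diophantine frequencies~\cite{Kozlov} (see Ref.~\cite{Rossi} for recent work on almost periodic ground states). Extended states exist at high energies for generic frequencies~\cite{KPS}, and localization holds at strong coupling on lattices~\cite{Bourgain,JLS}. These theorems keep the number of frequencies fixed and do not tell how a threshold scales with it.

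That question is central for the Berry crystals of Chai \emph{et al.}~\cite{Chai}, in which $N$ waves share one wavelength but have random directions and phases~\cite{Berry,Kim}. Their simulations show an inverted crossover, with extended states at low energy and critical or localized states near the Bragg resonance. A heuristic mapping to a Bethe lattice then gives a boundary $\beta_c\propto N^{-1/2}$. Among the states below resonance, it makes the lowest ones the last to lose their extended character.

In this Letter, we determine the boundary at the band edge by proving upper and lower bounds with the same exponent. The exponent is $3/2$, so the Bethe-lattice law fails there. We also prove that the onset of localization is sharp, and we compute the fractal dimension on both sides. To our knowledge, these are the first rigorous results on the localization threshold of this model.

\paragraph*{Model and order parameter.---}
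We set $\hbar^2/2m$ and the common wavenumber to one, shift all phases by $\pi$, and write
\begin{equation}\label{eq:H}
H_\phi=-\nabla^2-2t\sum_{j=1}^N\cos(q_j\cdot x+\phi_j),\quad t=\frac{\beta}{\sqrt{32N}} .
\end{equation}
Here $x\in\mathbb R^2$, and $q_j=(\cos\theta_j,\sin\theta_j)$ with independent uniform angles. As in Ref.~\cite{Chai}, $\beta$ is the root-mean-square potential in units of the resonant energy, which equals $1/4$. All probabilities refer to the angles alone.

For $N\ge3$, the vectors $Qn=\sum_jn_jq_j$ with $n\in\mathbb Z^N$ are almost surely distinct and dense in the plane. Translations then bring the phases arbitrarily close to any prescribed values. Hence the band edge $E_b=\inf\operatorname{spec}H_\phi$ does not depend on $\phi$.

To define an order parameter, we place the aligned crystal $H_0$ in a trap $\mu|x|^2$. Let $\psi_\mu>0$ be its ground state, normalized by $\int\psi_\mu=1$. Its size, and the size left when the trap is removed, are
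\begin{equation}\label{eq:xi}
\xi_\mu^2=\int|x|^2\psi_\mu\,dx,\qquad \xi=\limsup_{\mu\to0}\xi_\mu .
\end{equation}

\textbf{Theorem 1.} \emph{The length $\xi$ is a nonincreasing function of $\beta$, and also of the amplitude of each individual mode. In particular, there is a threshold $\beta_c\in[0,\infty]$ with $\xi=\infty$ below it and $\xi<\infty$ above it.}

The proof, given in Appx.~\ref{A}, applies a correlation inequality of Ginibre~\cite{Ginibre} and Fr\"ohlich and Park~\cite{FP} to the imaginary-time paths of the particle.

\paragraph*{Ground-state morphology.---}
Although $\beta_c$ is defined through the aligned crystal, it governs samples with arbitrary phases. Consider a normalized state $u$ in a hard-walled square of side $L$. Its excess energy and inverse participation ratio are
\begin{equation}
\varepsilon=\langle u,H_\phi u\rangle-E_b,\qquad \Gamma_2=\int|u|^4dx .
\end{equation}
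Following Ref.~\cite{Chai}, we use the fractal dimension $D_2=-\lim_{L\to\infty}\ln\Gamma_2/\ln L$.

\textbf{Theorem 2.} \emph{Let $N\ge7$. For almost all angles and every $\beta>\beta_c$, the following hold.}

(i) \emph{$H_0$ has a ground state $\psi\le Ce^{-c|x|}$ with $c>0$.}

(ii) \emph{For each $\nu<(N-2)/2$ there is $c>0$ such that, for all $\phi$ and $L$, every state with $\varepsilon\le1$ obeys}
\begin{equation}\label{eq:IPR}
\Gamma_2\ge\frac{c}{1+L^2\varepsilon^{\nu}} .
\end{equation}

(iii) \emph{For all $\phi$, the lowest eigenstate has $D_2=0$.}

The reason is that a low-energy state must keep a fixed share of its weight near points where all $N$ waves are in phase to within $O(\sqrt\varepsilon)$. Such points are very sparse. We derive this concentration property in Appx.~\ref{B} from the positivity of the ground state in momentum space, and deduce Theorem 2 in Appx.~\ref{D}.

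\paragraph*{Threshold scaling.---}
Our main result locates $\beta_c$.

\textbf{Theorem 3.} \emph{For every $\eta>0$ there are $C$ and $N_0$ such that, for each $N\ge N_0$, with probability at least $1-\eta$,}
\begin{equation}\label{eq:main}
\beta_-\equiv N^{-3/2}e^{-C(\ln N)^{2/3}}\le\beta_c\le CN^{-3/2}.
\end{equation}
\emph{On the same event, $\xi\le N^2$ for all $\beta\ge CN^{-3/2}$. For all $\beta\le\beta_-$ and all $\phi$, the equation $H_\phi\Psi=E_b\Psi$ has a quasiperiodic solution with $|\Psi-1|\le1/36$, every state obeys $\Gamma_2\le3\varepsilon$, and the lowest eigenstate has $D_2=2$.}

A simple estimate anticipates the exponent. Two modes whose wavevectors differ by a small $\kappa$ generate, at second order, a slow potential $-4t^2\cos(\kappa\cdot x)$. This overcomes the kinetic energy $|\kappa|^2$ when $t\gtrsim|\kappa|$. Typical neighboring directions have $|\kappa|\sim N^{-1}$, which gives $\beta\sim N^{-1/2}$. The closest of the $O(N^2)$ pairs, however, have $|\kappa|\sim N^{-2}$, which gives $\beta\sim N^{-3/2}$.

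For the upper bound (Appx.~\ref{C}), Theorem 1 lets us switch off every mode except a fixed number of close pairs. We show that the ground state of the remaining crystal stays in one well as the trap is removed, although there are infinitely many other wells of nearly the same depth.

For the lower bound (Appx.~\ref{E}), we must show that no resonance of any order acts much earlier. We use a Newton iteration of the kind employed by Kozlov~\cite{Kozlov}, with fractional powers of the Fourier coefficients in the spirit of Aizenman and Molchanov~\cite{AM}. In place of a Diophantine condition, we reveal the angles to higher precision at each step. This makes every estimate independent of $N$.

By comparison, the criterion of Ref.~\cite{Chai} below resonance is
\begin{equation}
\frac{46\pi^2}{N\beta^2}(2-\sqrt E)(1-\sqrt E)=6,
\end{equation}
with $E$ in units of the resonant energy. As $E\to0$ it gives $\beta_c\approx12N^{-1/2}$. It therefore classifies the band edge as extended throughout $N^{-3/2}\ll\beta\ll N^{-1/2}$, where Theorems 2 and 3 show that it is localized.

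\paragraph*{Conclusion.---}
The bottom of the spectrum of a Berry crystal localizes at a sharp threshold $\beta_c=N^{-3/2+o(1)}$. For large $N$, the crossover thus cannot be purely inverted. If the low-energy extended states seen in simulations persist in infinite samples, a further transition, with the conventional ordering, must lie beneath them.

Our results have three limits. First, they concern the band edge: we neither locate the boundary near the Bragg resonance nor prove pure point spectrum in an interval. Second, they take $L\to\infty$ at fixed large $N$, and the constants in Theorem 2 depend on $N$. They therefore do not contradict the finite-size data of Ref.~\cite{Chai} at higher energies. Third, we do not exclude a critical ground state between $\beta_-$ and $\beta_c$, although Eq.~\eqref{eq:main} confines any such window to a factor $N^{o(1)}$.

\section*{Appendix}

Throughout, $\|\cdot\|$ is the $L^2$ norm, $\hat u(p)=\int e^{-ip\cdot x}u\,dx$, and the positive constants $c,C$ may change from line to line. We use the planar inequalities of Nash, $\|u\|^2\le C\|u\|_1\|\nabla u\|$, and Ladyzhenskaya, $\int|u|^4\le2\|u\|^2\|\nabla u\|^2$.

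\subsection{Correlation inequality}\label{A}

Give each mode its own amplitude $t_j\ge0$. By the Feynman--Kac formula, $\xi_\mu^2=\lim_{T\to\infty}\langle|X_T|^2\rangle$. The normalized average has weight $\exp[2\sum_lt_l\int_0^T\cos(q_l\cdot X_s)ds]$ with respect to a centered Gaussian measure, namely Brownian motion from the origin weighted by the trap.

As in Refs.~\cite{Ginibre,FP}, take two copies of the path and write them as $Y+Y'$ and $Y-Y'$. Under the Gaussian measure, $Y$ and $Y'$ are independent and identically distributed. The joint weight is
\[
\exp\Big[4\sum_lt_l\int_0^T\cos(q_l\cdot Y_s)\cos(q_l\cdot Y'_s)\,ds\Big],
\]
and differentiation gives
\[
\partial_{t_j}\langle|X_T|^2\rangle=-8\!\int_0^T\!\big\langle Y_T\!\cdot\! Y'_T\,\sin(q_j\!\cdot\! Y_s)\sin(q_j\!\cdot\! Y'_s)\big\rangle ds .
\]
Expand the weight in powers. Every term is an integral of products $G(Y)G(Y')$, whose Gaussian means are squares. The derivative is therefore nonpositive, which proves Theorem 1.

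We also need positivity in momentum space. The ground state $\psi=\psi_\mu$, of energy $E$, satisfies
\begin{equation}\label{eq:mom}
(-\mu\nabla_p^2+|p|^2-E)\hat\psi(p)=t\sum_{j,\pm}\hat\psi(p\pm q_j).
\end{equation}
The corresponding semigroup improves positivity, so $\hat\psi_\mu>0$.

Suppose now that $\xi<\infty$. The eigenvalue equation gives $\|\nabla\psi_\mu\|\le C\|\psi_\mu\|$, and Nash's inequality then bounds both norms. The second moments are bounded and $E\to E_b$ as $\mu\to0$. A subsequence thus converges, in $L^1$ and weakly in $H^1$, to an even ground state $\psi\ge0$ of $H_0$. It has $\int\psi=1$, a finite second moment, and $\hat\psi\ge0$. By Eq.~\eqref{eq:mom} with $\mu=0$, a zero of the continuous function $\hat\psi$ would spread to a dense set, contradicting $\hat\psi(0)=1$. Hence $\hat\psi>0$ in this case too.

\subsection{Momentum-space analysis}\label{B}

Let $\psi$ be one of these ground states, with $\mu\ge0$. Put $\cE(u)=\langle u,(H_\phi+\mu|x|^2-E)u\rangle$ and $f=\hat u/\hat\psi$. Inserting Eq.~\eqref{eq:mom} gives a ground-state representation (cf.\ Ref.~\cite{FS}),
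\begin{multline}\label{eq:gsr}
\cE(u)\ge\frac{t}{4\pi^2}\sum_j\int\hat\psi(p)\hat\psi(p+q_j)\\
\times|f(p+q_j)-e^{i\phi_j}f(p)|^2dp .
\end{multline}
For smooth compactly supported $\hat u$, the two sides differ by exactly $(\mu/4\pi^2)\int\hat\psi^2|\nabla f|^2$. The general case follows by density and Fatou's lemma.

We will apply Eq.~\eqref{eq:gsr} both to the wavevectors and to their differences. Take, therefore, any vectors $\kappa_1,\dots,\kappa_m$ and phases $\chi_i$, with
\begin{equation}\label{eq:geom}
|\kappa_i|\le1/\gamma,\qquad|\det(\kappa_1,\kappa_2)|\ge\gamma .
\end{equation}
Define the mismatch at a point $x$ by
\[
\rho(x)=\dist\big((\kappa_i\cdot x+\chi_i)_{i\le m},\,2\pi\mathbb Z^m\big).
\]
We call $w$ a \emph{well} if $\kappa_i\cdot w+\chi_i\in2\pi\mathbb Z$ for $i=1,2$. The wells form a shifted lattice, and $\Lambda_r$ denotes those with $\rho(w)<r$. Let $\mathcal C$ be the centered cell spanned by $\kappa_1,\kappa_2$. Let $b=b(\gamma)$ be a radius large enough to contain all the cells met in the next proof.

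\textbf{Lemma.} \emph{Suppose that $\hat\psi\ge a>0$ on $\mathcal C$, that $\int|x|^2\psi\le1/a$, and that for all $u$}
\begin{equation}\label{eq:hyp}
a\sum_i\int_{|p|\le b}|f(p+\kappa_i)-e^{i\chi_i}f(p)|^2dp\le\cE(u).
\end{equation}
\emph{If $\|u\|=1$ and $\|\nabla u\|\le P$ with $P\ge1$, then for all $r>0$}
\begin{equation}\label{eq:conc}
\|u\|_{L^2(\mathcal N_r)}+r^{-1}\sqrt{\cE(u)}\ge cP^{-2}.
\end{equation}
\emph{Here $\mathcal N_r$ is the set of points within $D=CP^2$ of $\Lambda_r$, and $c,C$ depend only on $m,\gamma,a$.}

\emph{Proof.} Replacing $u$ by $|u|$ raises neither $\cE$ nor $\|\nabla u\|$, so let $u\ge0$. On $\mathcal C$, expand $f=\sum_wf_we^{-ip\cdot w}$ in the orthogonal basis labeled by the wells. Since $\hat\psi\ge a$ there, $\sum|f_w|^2\le C$.

Let $\tilde f$ be the same series on the whole plane. It satisfies $\tilde f(p+\kappa_i)=e^{i\chi_i}\tilde f(p)$ exactly for $i=1,2$. Each set $\mathcal C+\kappa_i$ is covered by four cells, which are reached from $\mathcal C$ by boundedly many steps $\pm\kappa_1,\pm\kappa_2$. Applying Eq.~\eqref{eq:hyp} at each step gives $\|f-\tilde f\|^2_{L^2(\mathcal C+\kappa_i)}\le C\cE(u)$. Consequently, $\tilde f(p+\kappa_i)-e^{i\chi_i}\tilde f(p)$ has squared norm at most $C\cE(u)$ on $\mathcal C$ for every $i$. Parseval's identity turns this into
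\begin{equation}\label{eq:pars}
\sum_w\rho(w)^2|f_w|^2\le C\cE(u).
\end{equation}

Choose a Schwartz function $K\ge0$ with $K(0)>0$ and $\hat K$ supported in $\mathcal C$. With $h=K*\psi$, we have exactly
\begin{equation}\label{eq:Ku}
K*u=\sum_wf_w\,h(\cdot-w).
\end{equation}
The overlap $\langle u,u(\cdot-y)\rangle$ is nonnegative, and it is at least $1/2$ for $|y|\le1/2P$. Thus $\langle u,K*u\rangle\ge cP^{-2}$.

On the other hand, $\sum_wh(x-w)\le C$, $\int h\le C$, and $\int_{|x|\ge D}h\le C/D^2$. By the Schur test, the kernel $h(x-w)$ defines a map from $\ell^2$ to $L^2$ of norm at most $C$, and its part with $|x-w|\ge D$ has norm at most $C/D$. In Eq.~\eqref{eq:Ku}, the wells outside $\Lambda_r$ then contribute at most $Cr^{-1}\sqrt{\cE(u)}$ to $\langle u,K*u\rangle$, by Eq.~\eqref{eq:pars}. The wells in $\Lambda_r$ contribute at most $C\|u\|_{L^2(\mathcal N_r)}+C/D$. Taking $D$ to be a large multiple of $P^2$ proves Eq.~\eqref{eq:conc}. $\square$

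Suppose that $\|\nabla u\|\le P$ for all normalized $u$ with $\cE(u)\le1$. Then, for $r\le1$, the Lemma implies
\begin{equation}\label{eq:barrier}
\cE(u)\ge cP^{-4}r^2\|u\|^2\quad\text{if $u=0$ on $\mathcal N_r$}.
\end{equation}

Such bounds yield decay by Agmon's method~\cite{Agmon}. For $\phi=0$ and real, compactly supported Lipschitz $\zeta$,
\begin{equation}\label{eq:agid}
\cE(\zeta\psi)=\|\psi\nabla\zeta\|^2 .
\end{equation}
Suppose that $\cE(u)\ge\lambda\|u\|^2$ for all $u$ supported in the disc $B(x_0,|x_0|/2)$. Take a cutoff in this disc that equals one on $B(x_0,3|x_0|/8)$, and multiply it by $\exp[\frac12\sqrt\lambda(\frac38|x_0|-|x-x_0|)_+]$. Using the product as $\zeta$ gives
\begin{equation}\label{eq:agmon}
\|\psi\|_{L^2(B(x_0,|x_0|/4))}\le Ce^{-\sqrt\lambda|x_0|/16}\|\psi\| .
\end{equation}

\subsection{Close-pair approach}\label{C}

Here we prove the upper bound in Theorem 3.

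\emph{Choice of pairs.} Put $m=43$ and $\tau=1/20$, so that $\tau(m-2)>2$. Form $m$ disjoint groups of $\lfloor N/m\rfloor$ modes. Call the two closest wavevectors in the $i$th group $q_i$ and $q_i'$, and set $\kappa_i=N^2(q_i-q_i')$ and $\chi_i=0$.

The $\kappa_i$ are independent and isotropic. All gaps between $n$ uniform angles exceed $\delta$ with probability $(1-n\delta/2\pi)_+^{n-1}$, so $\Pr(|\kappa_i|>R)\le e^{-cR}$. A union bound over pairs shows that $\kappa_i$ has density at most $C/|\kappa_i|$. Both bounds are uniform in $N$.

Lebesgue-almost every $(\kappa_i)$ satisfies, for some $\gamma>0$, both Eq.~\eqref{eq:geom} and
\begin{equation}\label{eq:dio}
\rho(z)\ge\gamma\min(|z|,|z|^{-\tau})\quad\text{for all }z\in\mathbb R^2.
\end{equation}
To see this, restrict $(\kappa_i)$ to a bounded set and cover the annulus $R\le|z|\le2R$ by $O(R^2/r^2)$ discs of radius $r=R^{-\tau}$. For each disc, the $(\kappa_i)$ with $\rho\le r$ somewhere in it have measure $O(r^m)$. The total, $O(R^{2-\tau(m-2)})$, is summable over dyadic $R$, so the Borel--Cantelli lemma handles large $z$. For bounded $z$ it suffices that, almost everywhere, $\kappa_1,\kappa_2$ are independent and $\rho$ vanishes only at the origin.

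We can therefore fix $\gamma=\gamma(\eta)$ so that Eqs.~\eqref{eq:geom} and \eqref{eq:dio} hold with probability at least $1-\eta/4$ for all large $N$. The pairs sit at independent uniform angles. At a further cost $\eta/4$, and decreasing $\gamma$, we may require that sums and differences of wavevectors from different pairs have length at least $\gamma$.

Switch off all other modes and set $t=g/N^2$. Below, $c$ and $C$ depend only on $\gamma$. We take first $g$ large and then $N$ large.

\emph{Effective potential.} Let $V$ be the remaining potential and $S_1=-V$, so that $\nabla^2S_1=V$. Then
\begin{multline*}
|\nabla S_1|^2=2t^2\sum_{q,q'}(q\cdot q')\\
\times[\cos((q-q')\cdot x)-\cos((q+q')\cdot x)],
\end{multline*}
where $q,q'$ run over the $2m$ modes. Choose $S_2=O(t^2)$ so that $-\nabla^2S_2$ equals the terms whose wavevector has length at least $\gamma$. With $S=S_1+S_2$,
\[
e^{-S}H_0e^{S}=-4t^2\sum_i[1+\cos((q_i-q_i')\cdot x)]+O(t^3),
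\]
where $H_0$ acts on the function $e^S$.

Now rescale to $z=x/N^2$ and measure energies in units of $N^{-4}$. The wavevectors become $N^2q$ and the amplitude becomes $gN^2$. From here on, $\mu$, $\xi_\mu$ and all norms refer to these units. For $u=e^Sv$, the trapped energy is
\begin{multline*}
\int e^{2S}\Big\{|\nabla v|^2+\Big[4g^2\sum_i(1-\cos\kappa_i\cdot z)\\
+\mu|z|^2-8mg^2+o(1)\Big]|v|^2\Big\}dz,
\end{multline*}
where $S$ and $o(1)$ vanish uniformly as $N\to\infty$. For $0<\mu\le g^2$, a Gaussian $v$ of width $g^{-1/2}$ shows that $|E+8mg^2|\le Cg$. Hence
\begin{equation}\label{eq:class}
\cE(u)\ge\int(cg^2\rho^2+\mu|z|^2-Cg)|u|^2dz .
\end{equation}
The rescaled potential is the divergence of a field bounded by $Cg$, so its expectation is at most $Cg\|u\|\|\nabla u\|$ in modulus. Thus $\|u\|=1$ and $\cE(u)\le1$ imply $\|\nabla u\|\le P=Cg$. By Nash's inequality, also $\|\psi_\mu\|\le Cg$.

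\emph{Removing the trap.} Let $b'=b+1/\gamma$. We claim that, for $0<\mu\le g^2$,
\begin{equation}\label{eq:boot}
\xi_\mu\le1/(2b')\quad\Longrightarrow\quad\xi_\mu^2\le2g^{-1/2}.
\end{equation}

Assume the left side. Since $\psi=\psi_\mu$ is even, $\hat\psi(p)\ge1-\xi_\mu^2|p|^2/2\ge1/2$ for $|p|\le2b'$. On this disc, Eq.~\eqref{eq:mom} shows that $y(p)=\hat\psi(p+N^2q_i)>0$ satisfies
\[
(-\mu\nabla^2+|p+N^2q_i|^2-E)\,y\ge gN^2/2 .
\]
The zeroth-order coefficient lies between $0$ and $2N^4$. Comparison with the subsolution $(g/8N^2)(1-|p|^2/4b'^2)$ gives $y\ge cg/N^2$ for $|p|\le b'$.

The momenta $p$ and $p+\kappa_i$ are both joined to $p+N^2q_i$ by a term of Eq.~\eqref{eq:gsr}, through the modes $q_i$ and $q_i'$ respectively. For $|p|\le b$, both terms have weight at least $cg^2$. The triangle inequality therefore gives Eq.~\eqref{eq:hyp}, and the Lemma applies with $a$ independent of $g$, $N$ and $\mu$.

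We now bound $\cE$ from below on the disc $B(z_0,|z_0|/2)$.

For $g^{-1/4}\le|z_0|\le g^5$, Eq.~\eqref{eq:dio} gives $\rho^2\ge cg^{-1/2}$ on the disc. By Eq.~\eqref{eq:class}, we may take $\lambda=cg^{3/2}$.

For $|z_0|\ge g^5$, the wells within $D=Cg^2$ of the disc have $|z_0|/4\le|w|\le2|z_0|$, and hence mismatch at least $\gamma(2|z_0|)^{-\tau}$. By Eq.~\eqref{eq:barrier}, we may take $\lambda=cg^{-4}|z_0|^{-1/10}$.

In both cases $\sqrt\lambda|z_0|\ge c(g|z_0|)^{1/4}$. Cover each dyadic annulus by boundedly many discs and use Eq.~\eqref{eq:agmon} with the Cauchy--Schwarz inequality. This yields
\[
\int_{|z|\ge g^{-1/4}}|z|^2\psi\le Cg\sum_RR^3e^{-c(gR)^{1/4}}\le g^{-1/2}
\]
for large $g$, where $R$ runs over $2^kg^{-1/4}$, $k\ge0$. The inner region contributes at most $g^{-1/2}$ as well. This proves Eq.~\eqref{eq:boot}.

At $\mu=g^2$ the conclusion holds without any hypothesis, because the trap term in Eq.~\eqref{eq:class} gives $\lambda=cg^{3/2}$ for all $|z_0|\ge g^{-1/4}$. Moreover, $\xi_\mu$ is continuous for $\mu>0$, since the ground state is simple and isolated, with locally uniform Gaussian tails. Fix $g$ so large that $2g^{-1/2}<\min(1,1/4b'^2)$. Then Eq.~\eqref{eq:boot} prevents $\xi_\mu$ from ever reaching $1/(2b')$ as $\mu$ decreases, so $\xi_\mu\le1$ for all $\mu\in(0,g^2]$.

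In the original units, $\xi\le N^2$. By Theorem 1, this remains true when the other modes are restored and $t$ is increased. It therefore holds for all $\beta\ge\sqrt{32}\,gN^{-3/2}$, with probability at least $1-\eta/2$.

\subsection{Scaling analysis}\label{D}

To prove Theorem 2, let $\beta>\beta_c$ and let $\psi$ be the untrapped ground state of Appx.~\ref{A}. Since $\hat\psi$ is continuous and positive, Eq.~\eqref{eq:gsr} shows that the Lemma applies with $m=N$, $\kappa_j=q_j$ and $\chi=\phi$. The constants, including $P$ and $D$, now depend on the angles and on $\beta$, but not on $\phi$.

\emph{Separation of wells.} Put $\tau_0=2/(N-2)$ and take $\tau\in(\tau_0,1/2)$. Let $\phi=0$, condition on $q_1,q_2$, and consider a well with $|w|\ge1$. For each $j\ge3$, independently, $q_j\cdot w$ is within $r$ of $2\pi\mathbb Z$ with probability at most $C(r+\sqrt{r/|w|})$. For $r=|w|^{-\tau}$ this is at most $Cr$, and $\sum_w|w|^{-\tau(N-2)}$ converges. Hence, almost surely,
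\begin{equation}\label{eq:dio2}
\rho(w)\ge c|w|^{-\tau}\quad\text{for all wells }w\ne0 .
\end{equation}
Taking differences, we find for every $\phi$ that distinct points of $\Lambda_r$ are at least $cr^{-1/\tau}$ apart.

\emph{Participation ratio.} Choose $r=C\sqrt\varepsilon$ in Eq.~\eqref{eq:conc}, so that $\|u\|_{L^2(\mathcal N_r)}\ge c$. The part of $\mathcal N_r$ inside the square has area at most $C(1+L^2\varepsilon^{1/\tau})$. The Cauchy--Schwarz inequality gives Eq.~\eqref{eq:IPR} with $\nu=1/\tau$, which proves (ii).

For (iii) we use the transference theorem (Ref.~\cite{Cassels}, Chap.~V, Theorem VI). Suppose that $n$ linear forms in two variables are never all within $r$ of integers at a nonzero integer point with coordinates below $X$ in modulus. Put $h=\lfloor X^{-2}r^{-n}\rfloor$. The theorem states that any $n$ targets are then approximated modulo one, within $(h+1)r/2$, at an integer point with coordinates at most $(h+1)X/2$ in modulus.

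Apply this to Eq.~\eqref{eq:dio2} with $n=N-2$ and $r=cX^{-\tau}$, and let $\tau\downarrow\tau_0$. For every $\phi$, we obtain a well $w$ at least $L/4$ from the walls with $\rho(w)\le L^{-\tau_0+o(1)}$.

Take $\psi(x-w)$, times a radial cutoff of radius $L/4$, as a trial state. It is even about $w$, so the terms linear in the phase mismatch vanish. With Eq.~\eqref{eq:agid}, the lowest eigenstate thus has
\[
\varepsilon\le C[\rho(w)^2+L^{-2}]\le L^{-2\tau_0+o(1)} .
\]
Letting $\nu\uparrow1/\tau_0$ in Eq.~\eqref{eq:IPR} gives $\Gamma_2\ge L^{-o(1)}$. Ladyzhenskaya's inequality gives $\Gamma_2\le C$. Hence $D_2=0$.

\emph{Exponential decay.} Let $\phi=0$, and write Eq.~\eqref{eq:barrier} as $\cE(u)\ge c_0r^2\|u\|^2$. Put $r_k=2^{-k}r_0$ and $R_k=r_k^{-2}$, with $r_0$ small. Let $\Omega_0$ be empty, and let $\Omega_k$ be the union of the discs $B(w,R_j)$ with $w\in\Lambda_{r_{j-1}}$ and $1\le j\le k$. With $\lambda_0=c_0r_0^2/2$, we claim that
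\begin{equation}\label{eq:ims}
\cE(u)\ge\lambda_0\|u\|^2_{L^2(\Omega_k^c)}+\tfrac12c_0r_k^2\|u\|^2
\end{equation}
whenever $u=0$ on $\mathcal N_{r_k}$. For $k=0$ this is Eq.~\eqref{eq:barrier}.

For the next step, take $\zeta_1^2+\zeta_2^2=1$ with gradients $O(1/R_{k+1})$. Let $\zeta_1$ equal one within $R_{k+1}/2>D$ of $\Lambda_{r_k}$ and zero beyond $R_{k+1}$. The IMS localization formula~\cite{CFKS} gives
\[
\cE(u)\ge\cE(\zeta_1u)+\cE(\zeta_2u)-Cr_{k+1}^4\|u\|^2 .
\]
Apply Eq.~\eqref{eq:barrier} with $r=r_{k+1}$ to $\zeta_1u$, and Eq.~\eqref{eq:ims} to $\zeta_2u$. Since $\zeta_2=1$ outside $\Omega_{k+1}$ and $Cr_{k+1}^4\le c_0r_{k+1}^2/2$, the claim follows for $k+1$.

Next we build a weight that is flat on $\Omega_k$. The points of $\Lambda_{r_{j-1}}$ are at least $d_j=cr_{j-1}^{-1/\tau}$ apart. Around each of them, let the map $\Theta_j$ collapse the disc of radius $2R_j$ to its center and interpolate linearly in the radius to the identity at $d_j/2$. Elsewhere $\Theta_j$ is the identity. It moves points by at most $2R_j$ and has Lipschitz constant $(1-4R_j/d_j)^{-1}$.

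Because $\tau<1/2$, the composition $\Phi_k=\Theta_k\circ\dots\circ\Theta_1$ has Lipschitz constant at most $2$ when $r_0$ is small. It moves points by at most $8R_k/3$. In particular, $\Phi_{j-1}$ sends $B(w,R_j)$ into $B(w,2R_j)$, so $\Phi_k$ is constant on every disc of $\Omega_k$.

For large $|x_0|$, take the least $k$ with $r_k\le c(2|x_0|)^{-\tau}$, where $c$ is the constant in Eq.~\eqref{eq:dio2}. Then $B(x_0,|x_0|/2)$ avoids $\mathcal N_{r_k}$, and $R_k=o(|x_0|)$. Put $F=-\frac14\sqrt{\lambda_0}\,|\Phi_k(x)-x_0|$. Then $|\nabla F|^2\le\lambda_0/4$, and $\nabla F=0$ on $\Omega_k$. Let $\zeta$ be a cutoff in this disc that equals one on $B(x_0,3|x_0|/8)$. Equations~\eqref{eq:agid} and \eqref{eq:ims}, applied to $\zeta e^F\psi$, give
\[
\tfrac12c_0r_k^2\|\zeta e^F\psi\|^2\le2\|e^F\psi\nabla\zeta\|^2\le Ce^{-c|x_0|}.
\]
On $B(x_0,1)$ we have $F\ge-o(|x_0|)$. Thus $\psi$ is exponentially small there in $L^2$, and pointwise by elliptic regularity. This proves (i).

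\subsection{Newton iteration approach}\label{E}

It remains to construct the extended ground state. We regard functions of the phases $\phi_j+q_j\cdot x$ as Fourier series on the $N$-torus. The gradient multiplies the $n$th coefficient by $iQn$, and products of coefficient sequences are convolutions. We write $f\prec F$ if $|f_n|\le F_n$ for all $n$.

Fix $0<\alpha\le1/4$ and an integer $\ell\ge2$. With $|n|=\sum_j|n_j|$, set
\begin{gather*}
s=\tfrac12-\alpha,\qquad\|F\|_{(k)}=\sum_n|F_n|^se^{(1+2^{-k})|n|},\\
\delta_k=\ell^{-k^2},\qquad\omega_k=\tfrac1{72}\ell^{-7/\alpha}\delta_k^{1-\alpha}.
\end{gather*}
Since $s<1$, the quantity $\|\cdot\|_{(k)}$ is subadditive and submultiplicative, and $\sum_n|F_n|\le\|F\|_{(k)}^{1/s}$. Divide the circle into $1/\delta_k$ equal arcs, and let $\mathcal F_k$ record which arc contains each $\theta_j$.

We construct real $\Psi_k$ and $E_k$ whose residual $W_k=\Psi_k(H-E_k)\Psi_k$ has zero mean. They will obey
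\begin{equation}\label{eq:ind}
\begin{aligned}
\Psi_k-1&\prec A_k,&\|A_k\|_{(k)}&\le1/6,\\
W_k&\prec M_k,&\|M_k\|_{(k)}&\le\omega_k,
\end{aligned}
\end{equation}
where the majorants depend on the angles only through $\mathcal F_k$. We start from $\Psi_0=1$ and $E_0=0$, so that $W_0$ is the potential. This requires
\begin{equation}\label{eq:start}
2e^2Nt^s\le\omega_0 .
\end{equation}

\emph{One step.} Drop the index $k$ and write $\delta=\delta_{k+1}$. We seek $\Psi'=\Psi(1+f)$ and $E'=E+e$. With $Y=W-\nabla\cdot(\Psi^2\nabla f)$, direct substitution gives
\begin{equation}\label{eq:newW}
W'=Y+[fY+f(1+f)W]-e\Psi'^2 .
\end{equation}

Take $f$ supported on $|Qn|\ge\delta$, and require $Y_n=0$ on that set. For $v=\nabla f$, this condition reads
\[
v_n=-\frac{Qn}{|Qn|^2}\Big\{iW_n+Qn\cdot[(\Psi^2-1)v]_n\Big\}.
\]
We have $\Psi^2-1\prec B=2A+A^2$ and $\|B\|_{(k)}\le1/2$, so the equation is solved by a Neumann series. With $U=\sum_{j\ge0}B^jM$,
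\[
v\prec U/\delta,\qquad f\prec F\equiv U/\delta^2,\qquad\|U\|_{(k)}\le2\omega_k .
\]
For $|Qn|<\delta$ we get $|Y_n|\le M_n+(BU)_n=U_n$. Also $Y_0=0$.

For $n\ne0$, let $I_n=1$ if $|Qn|<\delta$ for some angles in the arcs recorded by $\mathcal F_{k+1}$. Let $I_n=0$ in all other cases. Then $Y\prec U^*$, where $U^*_n=I_nU_n$.

The bracket in Eq.~\eqref{eq:newW} is majorized by $J=F(2+F)U$. We choose $e$ to cancel its mean, so that $|e|\le2J_0$. The new majorants are
\[
A'=A+F(1+A),\qquad M'=U^*+J+2J_0(1+A')^2 .
\]
They depend only on $\mathcal F_{k+1}$.

\emph{Deterministic terms.} The inequality $\alpha k^2-4k-2\ge k-7/\alpha$ and our choice of scales give
\[
\|F\|_{(k)}\le2\omega_k\delta^{-2s}\le\frac{\ell^{-k}}{36},\qquad36\,\omega_k^2\delta^{-2s}\le\frac{\omega_{k+1}}2 .
\]
The first bound is summable and keeps $\|A_k\|_{(k)}\le1/6$ at all steps. It also gives $\|J\|_{(k)}\le12\omega_k^2\delta^{-2s}$. The last two terms of $M'$ contribute at most $3\|J\|_{(k)}$, which is at most $\omega_{k+1}/2$ by the second bound.

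\emph{Small denominators.} Only $U^*$ remains. If $I_n=1$, then $|Qn|\le8|n|\delta_{k+1}$. Choose $j$ with $n_j\ne0$ and fix the other angles. As $\theta_j$ varies, $Qn$ moves on a circle of radius at least one. It therefore lies in a given disc of radius $r$ for a set of $\theta_j$ of length at most $2\pi r$. Given $\mathcal F_k$, the angle $\theta_j$ is uniform on an arc of length $2\pi\delta_k$. Hence
\[
\Pr(I_n=1\,|\,\mathcal F_k)\le8|n|\,\delta_{k+1}/\delta_k .
\]
The sequence $U$ depends only on $\mathcal F_k$, and the change of weight absorbs the factor $|n|$ at a cost $2^{k+1}$. Thus
\[
\mathbb E\big[\|U^*\|_{(k+1)}\,\big|\,\mathcal F_k\big]\le32\cdot2^k\,\omega_k\,\delta_{k+1}/\delta_k .
\]
By Markov's inequality, $\|U^*\|_{(k+1)}$ exceeds $\omega_{k+1}/2$ with probability at most $64\cdot2^k\ell^{-\alpha(2k+1)}$. Let $\ell$ be the least integer with $\ell^\alpha\ge256/\eta$, where we may assume $\eta\le1$. These probabilities then sum to at most $\eta/2$. Outside this event, Eq.~\eqref{eq:ind} holds for all $k$.

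\emph{The limit.} The $\Psi_k$ converge in a space of analytic functions, the $E_k$ converge, and $W_k\to0$. The limit solves $H_\phi\Psi=E\Psi$ for every $\phi$, with $|\Psi-1|\le6^{-1/s}\le1/36$. The same majorants serve for all smaller $t$.

Since $\omega_0\ge e^{-C/\alpha^2}$ and $1/s\le2+8\alpha$, Eq.~\eqref{eq:start} holds whenever
\[
t\le N^{-2}\exp(-8\alpha\ln N-C/\alpha^2).
\]
Choosing $\alpha=\frac14(\ln N)^{-1/3}$ gives the range $\beta\le\beta_-$.

Finally, every state $u=\Psi v$ satisfies
\[
\langle u,(H_\phi-E)u\rangle=\int\Psi^2|\nabla v|^2dx .
\]
Slowly varying $v$ show that $E=E_b$. No normalizable state attains this energy, so $\xi=\infty$ by Appx.~\ref{A}, and $\beta_c\ge\beta_-$. Ladyzhenskaya's inequality for $v$ gives $\Gamma_2\le2(37/35)^4\varepsilon\le3\varepsilon$. The lowest eigenstate in a square has $\varepsilon\le C/L^2$, so $L^{-2}\le\Gamma_2\le CL^{-2}$ and $D_2=2$. Together with Appx.~\ref{C}, this proves Theorem 3.

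\end{document}
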